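\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\semc}[1]{\llbracket #1\rrbracket^{\mathsf c}}
\newcommand{\es}[2]{[#1{\leftarrow}#2]}
\newcommand{\zero}{\mathbf 0}
\newcommand{\dead}{\mathsf o}
\newcommand{\tree}{\mathsf T}
\newcommand{\sk}{\mathsf{Sk}}
\newcommand{\thunk}[1]{\lceil #1\rceil}
\newcommand{\bx}{\mathsf b}
\newcommand{\ra}{\mathsf a}
\newcommand{\rr}{\mathsf r}

\title{The Scope of Call-by-Value Multi Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Accattoli and Guerrieri proved that Ehrhard's multi types characterize call-by-value solvability and measure solving reduction exactly. We study how far this theorem extends. With one counter on each arrow, it extends, exact bounds included, to every prefix-closed choice of abstractions to evaluate under, and two terms have the same judgments exactly when they have the same call-by-value B\"ohm tree. Without counters, the judgments of a term still determine its solving normal form outside non-head abstractions, and its full normal form if it has one. They do not determine whether evaluation under at most one abstraction terminates. Moreover, having the same judgments is undecidable already for explicitly given finite B\"ohm trees.
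\end{abstract}

\section{Introduction}

A type system that is closed under reduction and expansion gives each $\lambda$-term an invariant, the set of its judgments. One may ask whether this invariant detects termination. One may also ask, more ambitiously, whether it determines the possibly infinite result of evaluation. For call-by-name multi types (non-idempotent intersection types), the judgments of a term determine its B\"ohm tree up to a form of $\eta$ \cite{BMR}. This paper is about call-by-value (CbV), where much less is known.

\paragraph{Solvability and Multi Types.}
Accattoli and Guerrieri \cite{AG} study Ehrhard's CbV multi types \cite{Ehr} in the value substitution calculus (VSC) \cite{AP}. Their main theorem is about \emph{solving reduction}, which enters head abstractions only and terminates exactly on the solvable terms. It states that solving reduction terminates on $t$ if and only if $t$ has a judgment of a certain shape. For suitable judgments, the derivation has size exactly $2m+s$, where $m$ counts the multiplicative steps and $s$ is the size of the normal form.

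Analogous theorems hold for \emph{open} reduction, which enters no abstraction \cite{AG}, and for \emph{full} normalization, which enters all of them \cite{AGL}. Between these two lie the \emph{stratified} reductions of Arrial, Guerrieri and Kesner \cite{AGK}, which go under at most $n$ abstractions. We know of no typed characterization of them for $0<n<\omega$.

\paragraph{Type Equivalence.}
Two terms are \emph{type equivalent} if they have the same judgments. Kerinec, Manzonetto and Pagani \cite{KMP} conjectured that this is the equality of their CbV B\"ohm trees. Accattoli, Lancelot and Faggian \cite{ALF} refuted the conjecture, because those trees validate neither the commutation of independent $\mathsf{let}$s nor Moggi's identity law \cite{Moggi}. They point out that no characterization of type equivalence is known. They also leave open the design of a normal form bisimilarity that is a congruence, validates both laws, and identifies all meaningless terms.

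It is easy to define trees $\tree(t)$ that take these laws into account (Section~\ref{s:trees}). The strongest form of the solvability theorem that one could hope for is then
\[
t\text{ and }u\text{ are type equivalent}\iff \tree(t)=\tree(u). \tag{$\ast$}
\]

\paragraph{Contributions.}
We disprove $(\ast)$, prove the parts of it that survive, and give a small refinement of the types for which it holds in full. The refinement puts a natural number, a \emph{counter}, on each arrow.
\begin{enumerate}
\item \emph{Every region, with exact bounds.} A region specifies which abstractions to evaluate under. With counters, the characterization and the exact bounds of \cite{AG} hold for every region (Theorem~\ref{t:regions}). Open, solving, stratified and full evaluation are special cases.
\item \emph{The theory of counters.} With counters, $(\ast)$ holds for all terms (Theorem~\ref{t:counters}). Tree equality is therefore a congruence with the properties sought in \cite{ALF}.
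\item \emph{From the size of normal forms to the normal forms.} Without counters, the judgments of any term determine its tree outside non-head abstractions (Theorem~\ref{t:skeleton}). Moreover, $(\ast)$ holds whenever one of the two terms is normalizing (Theorem~\ref{t:normal}).
\item \emph{Limits.} Without counters, the judgments do not determine stratified normalization for any $0<n<\omega$ (Theorem~\ref{t:strata}). Type equivalence is undecidable even for finite trees (Theorem~\ref{t:undec}).
\end{enumerate}

\paragraph{The Big Picture.}
The normalizing terms are those whose tree is finite and has no undefined subtree. By the fourth point, neither condition can be dropped from Theorem~\ref{t:normal}. By the same point, no comparison of trees that is effective on finite trees can characterize type equivalence.

All these results have one cause. A judgment lists the calls that a term makes, but it does not say in which abstraction a call sits when the result of that call is discarded. Counters record this information. Without them, it can only be inferred from multiplicities.

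\paragraph{Further Related Work.}
Reading the structure of boxes from multiplicities that are distinct powers of a large number is de Carvalho's method for the injectivity of the relational model of linear logic \cite{dC}. Theorem~\ref{t:normal} is the CbV counterpart of his theorem. He interprets axioms with infinitely many atoms, whereas we have one, and we give an independent proof.

Blondeau-Patissier and Clairambault \cite{BC} prove a similar result for total finite innocent strategies and refute it for infinite ones. Theorem~\ref{t:strata} adapts their idea of a term that realizes every balanced position. They conjecture injectivity for partial finite strategies. Theorem~\ref{t:undec} refutes the CbV analogue, but it relies on $\mathsf{let}$-bound variables and does not settle their conjecture.

Annotating arrows is standard in effect systems \cite{LG}. Counters also appear in weighted relational models \cite{LMMP} and in the types for call-by-name interaction equivalence \cite{ALMV}. Our trees are close to Lassen's \cite{Lassen} and to those of \cite{KMP,CCK}.

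\paragraph{Proofs.}
From the literature we use Fact~\ref{f:AG} below, the transformations of derivations that prove it, and the undecidability of Hilbert's tenth problem \cite{Mat}.

\section{Value Substitution Calculus and Multi Types}

\paragraph{Terms and Reductions.}
Terms, values, inert terms and fireballs are given by
\[
t,u::=v\mid tu\mid t\es xu,\qquad v::=x\mid\lambda x.t,\qquad
i::=x\mid i\,f\mid i\es x{i'},\qquad f::=v\mid i\mid f\es xi.
\]
Let $L$ range over lists of explicit substitutions. The multiplicative and exponential rules are
\[
L\langle\lambda x.t\rangle u\mapsto_{\mathsf m}L\langle t\es xu\rangle,\qquad
t\es x{L\langle v\rangle}\mapsto_{\mathsf e}L\langle t\{x{\leftarrow}v\}\rangle .
\]
Reduction applies them in any context, and \emph{open} reduction applies them outside abstractions. Structural equivalence $\equiv$ is the congruence generated by
\begin{gather*}
t\es xu\,s\equiv(ts)\es xu,\qquad t\,(s\es xu)\equiv(ts)\es xu,\\
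t\es x{u\es ys}\equiv t\es xu\es ys,\qquad t\es ys\es xu\equiv t\es xu\es ys,
\end{gather*}
where no variable may be captured or released. \emph{Conversion} is the congruence generated by the two rules, $\equiv$, and the \emph{identity law} $x\es xt=t$. It contains Moggi's laws other than $\eta$. We write $\Omega$ for $(\lambda x.xx)(\lambda x.xx)$.

\paragraph{Types.}
Linear types are $A::=X\mid M\multimap^nN$, where $X$ is the only atom and $n\in\mathbb N$ is the \emph{counter}. Multi types $M,N$ are finite multisets of linear types, and $\zero$ is the empty one. The rules are
\[
\frac{}{x:[A]\vdash x:A}\,\mathsf{ax}\qquad
\frac{\Gamma,x:M\vdash^nt:N}{\Gamma\vdash\lambda x.t:M\multimap^nN}\,\lambda\qquad
\frac{(\Gamma_i\vdash v:A_i)_{i\in I}\quad I\text{ finite}}{\biguplus_i\Gamma_i\vdash^0v:[A_i]_{i\in I}}\,\mathsf{many}
\]
\[
\frac{\Gamma\vdash^pt:[M\multimap^nN]\quad\Delta\vdash^qu:M}{\Gamma\uplus\Delta\vdash^{p+q+n}tu:N}\,@\qquad
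\frac{\Gamma,x:M\vdash^pt:N\quad\Delta\vdash^qu:M}{\Gamma\uplus\Delta\vdash^{p+q}t\es xu:N}\,\mathsf{es}
\]
A \emph{judgment of $t$} is a triple $(\Gamma,n,M)$ such that $\Gamma\vdash^nt:M$ is derivable, and $\semc t$ is the set of these triples. Erasing the counters gives the \emph{ordinary} system of \cite{AG}, whose set of judgments we write $\sem t$. Ordinary derivations can be identified with those whose counters are all $0$, so $\semc t$ determines $\sem t$. Both kinds of type equivalence are congruences, since a derivation uses a subterm only through its judgments. The \emph{size} $|\Phi|$ of a derivation is its number of $\lambda$ and $@$ rules.

In a judgment, the right-hand type is \emph{positive} and the types in the context are \emph{negative}. The elements of a multi type and the target of an arrow inherit its sign, and the source of an arrow has the opposite sign. When we count types in a judgment, we count occurrences.

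\begin{fact}[\cite{AG}]\label{f:AG}
In the ordinary system:
\begin{enumerate}
\item \emph{Open reduction:} $t$ is typable if and only if open reduction terminates on $t$. Such terms are called \emph{scrutable}. All maximal open sequences from a scrutable term end in the same fireball, after the same number of multiplicative steps.
\item \emph{Invariance:} reduction and $\equiv$ preserve the set of judgments. An open step turns a derivation $\Phi$ into one with the same judgment, of size $|\Phi|-2$ if the step is multiplicative and $|\Phi|$ if it is exponential.
\end{enumerate}
\end{fact}

\begin{lemma}[Invariance with counters]\label{l:inv}
Fact~\ref{f:AG} also holds with counters, and convertible terms have the same judgments.
\end{lemma}

\begin{proof}
Point 1 follows by erasing the counters or setting them to $0$. The identity law is immediate from the rules.

For Point 2, say that a $\lambda$ rule, or the conclusion, \emph{governs} the $@$ rules above it that are not separated from it by a further $\lambda$ rule. A derivation with counters is an ordinary derivation with numbered arrows, subject to one constraint: the counter of each $\lambda$ rule, and of the conclusion, is the sum of the counters eliminated by the $@$ rules that it governs.

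The transformations in \cite{AG} cut and paste subderivations and are unaffected by numbers on arrows, so we only have to check the constraint. A multiplicative step deletes a $\lambda$ rule of counter $n$ and the $@$ rule that eliminates it. The $@$ rules governed by the former, of total $n$, take the place of the latter. For the expansion, define $n$ as that total. An exponential step moves derivations of values, whose $@$ rules are all governed by inner $\lambda$ rules. Finally, $\equiv$ moves no rule across a $\lambda$ rule.
\end{proof}

\section{Trees and Their Derivations}\label{s:trees}

\paragraph{Trees.}
\emph{Bodies} and \emph{values} are the possibly infinite expressions generated by
\[
T::=\bot\;\mid\;z_1=y_1V_1;\ \dots;\ z_n=y_nV_n;\ V\quad(n\geq0),\qquad\quad V::=x\mid\lambda x.T .
\]
The second form abbreviates $V\es{z_n}{y_nV_n}\cdots\es{z_1}{y_1V_1}$. We call $z_i=y_iV_i$ a \emph{call}, with \emph{head} $y_i$ and \emph{argument} $V_i$, and $V$ the \emph{returned} value. We omit ``$z_i=$'' if $z_i$ is unused. Heads do not count as values. We put $\dead:=\lambda x.\bot$, and call every other abstraction \emph{live}. A \emph{tree} is a body, and a finite tree is a term once $\bot$ is read as $\Omega$.

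The root body has the empty \emph{address}. In a body of address $p$, the returned value has address $p\rr$ and the arguments have address $p\ra$. The body of an abstraction has the address of that abstraction. The \emph{depth} is the length of the address. The \emph{truncation} $T|_n$ replaces the values of depth $n+1$ by $\dead$. Two trees are \emph{equal} if, for every $n$, their truncations coincide up to renaming and up to permutations of calls that respect the bindings.

\paragraph{The Tree of a Term.}
Every fireball converts to a \emph{flat} term $L;v$, where $L$ is a list of calls, and $v$ is a variable if the fireball is inert. Indeed, values are flat. If $i$ flattens to $L;y$ and $f$ flattens to $L';v$, then
\[
i\,f\ \text{ flattens to }\ L;L';z=yv;z\qquad\text{and}\qquad f\es xi\ \text{ flattens to }\ L;(L';v)\{x{\leftarrow}y\},
\]
with $z$ fresh. Flattening uses only $\equiv$, the identity law, and substitutions of variables, so it does not change the size of derivations.

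If $t$ is inscrutable, put $\tree(t):=\bot$. Otherwise, flatten the open normal form of $t$ and replace each of its outermost abstractions $\lambda x.s$ by $\lambda x.\tree(s)$. For a body $B\neq\bot$ of $\tree(t)$, let $m(B)$ be the number of multiplicative steps in the open reduction that produced it.

\paragraph{Copies and Instances.}
Trees are typed by the same rules, with finite derivations and no rule for $\bot$. A derivation inspects only a truncation, so equal trees have the same judgments.

A derivation types the root body once, and it types the body of an abstraction once for each $\lambda$ rule on that abstraction. These subderivations are its \emph{copies}. Each copy has its own \emph{instances} of the calls, values and bound variables of its body. The \emph{names} are the instances of bound variables, renamed apart, together with the free variables of the tree. The \emph{degree} of a value instance is the cardinality of its multi type. Thus an abstraction instance of degree $d$ has $d$ copies.

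A \emph{value axiom} is an axiom that types a value rather than a head. A derivation is \emph{atomic} if all its value axioms have type $X$. It is \emph{full} if only instances of $\dead$ have degree $0$.

\begin{lemma}[Approximation]\label{l:approx}
The term $t$ and the tree $\tree(t)$ have the same judgments. Each derivation $\Phi$ for $t$ yields a derivation for $\tree(t)$ with the same judgment, such that
\[
|\Phi|=-1+\sum_{\text{copies}}\bigl(2m(B)+c(B)+1\bigr),
\]
where $B$ is the body typed by the copy and $c(B)$ is its number of calls.
\end{lemma}

\begin{proof}
By induction on $|\Phi|$. The term $t$ is scrutable. Let $B$ be the root body of $\tree(t)$. By Lemma~\ref{l:inv}, reducing and flattening give a derivation of size $|\Phi|-2m(B)$. It consists of one $@$ rule per call and, for each copy of an outermost abstraction, one $\lambda$ rule and a smaller derivation for its body. Apply the induction hypothesis to these. The converse is by induction on the derivation for $\tree(t)$, using invariance in the other direction.
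\end{proof}

\begin{lemma}[Anatomy of judgments]\label{l:anatomy}
The judgment of a derivation for a tree is assembled as follows, with each name, value instance, call instance and non-root copy contributing exactly once.
\begin{enumerate}
\item \emph{Names:} a name $y$ has a negative multi type. It contains the types of the value axioms on $y$, and one arrow $M\multimap^nN$ for each call instance $z=yV$, where $M$ is the type of $V$ and $N$ is the type of $z$.
\item \emph{Values:} a value instance has a positive multi type. For a variable, it consists of the types of its axioms. For an abstraction, it has one arrow $M\multimap^nN$ per copy, where $M$ is the type of the parameter and $N$ is the type of the returned value.
\item \emph{Root:} the context gives the types of the free variables, and the right-hand type is the type of the value returned by the root.
\end{enumerate}
The counter of a copy is the sum of the counters of its calls.

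Conversely, choose degrees from the root downwards, so that $\dead$ gets degree $0$ and finitely many copies arise, and choose any counters for the call instances. If the tree is not $\bot$, these choices define an atomic derivation.
\end{lemma}

\begin{proof}
Both parts are by induction, using the only way to type a body that starts with a call:
\[
\frac{\Gamma,z:N\vdash^pT:N'\qquad\Delta\vdash^0V:M}{\Gamma\uplus\Delta\uplus y:[M\multimap^nN]\vdash^{p+n}(z=yV;T):N'} .
\]
The rule places no constraint on $M$, $N$ or $n$.
\end{proof}

\paragraph{Items.}
Consider a full atomic derivation. Give each live abstraction instance a fresh symbol, its \emph{handle}. The derivation has the following \emph{items}:
\begin{itemize}
\item $(z,y,V)$, for each call instance $z=yV$;
\item $(x,h,V)$, for each copy with parameter $x$ and returned value $V$, where $h$ is the handle of its abstraction. For the root, $x$ is a dummy name and $h$ is a constant $\star$.
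\end{itemize}
In both cases, a live abstraction $V$ is replaced by its handle. The three components are the \emph{binder}, the \emph{head} and the \emph{value} of the item. The \emph{owner} of an item, and of its binder, is the copy that it comes from.

\begin{lemma}[Items are visible]\label{l:items}
Suppose that full atomic derivations for two trees have the same judgment, and that the degrees of their variable instances are distinct powers of some $k\geq2$. Then they have the same items, up to renaming bound names and handles. Corresponding items have the same counter.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:anatomy}, the non-root items correspond to the arrows of the judgment, which show their binders and heads. A value instance is $\dead$, a variable, or a live abstraction, according to whether its type is empty, consists of atoms, or consists of arrows. The number of atoms in the type of a name $y$ is the sum of the degrees of the value instances equal to $y$. Written in base $k$, this number identifies those instances.
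\end{proof}

What the judgment does not show directly is the owner of a call.

\section{Multi Types with Counters}

\paragraph{Regions.}
A \emph{region} is a non-empty prefix-closed set $R\subseteq\{\ra,\rr\}^*$. The \emph{$R$-evaluation} of $t$ performs the open reductions that compute the bodies of $\tree(t)$ with address in $R$. Flattening is not needed to perform them, so this is a reduction of the VSC.

We call $t$ \emph{$R$-normalizing} if there are finitely many such bodies and none of them is $\bot$. In that case, summing over these bodies, put
\[
m_R(t):=\sum m(B),\qquad s_R(t):=-1+\sum\bigl(c(B)+1\bigr).
\]
So $m_R(t)$ counts the multiplicative steps, and $s_R(t)$ counts the applications and the entered abstractions in the evaluated part of the result. The regions $\{\varepsilon\}$ and $\rr^*$ give open and solving reduction, and $s_R$ is then the open and the solvable size of \cite{AG}. The words of length at most $n$ form the region that we call \emph{level $n$}.

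\paragraph{Shrinking and Precise Judgments.}
A judgment is \emph{binary} if the counters of its negative arrows are distinct powers of $2$. In a binary judgment, we assign addresses by the least relation such that:
\begin{itemize}
\item the judgment itself has the empty address;
\item if the judgment or a positive arrow has address $p$ and counter $n$, then its right-hand multi type has address $p\rr$, and the source of each negative arrow whose counter occurs in the binary expansion of $n$ has address $p\ra$;
\item the arrows in a multi type have the addresses of that multi type.
\end{itemize}
A binary judgment is \emph{$R$-shrinking} if its multi types with an address in $R$ are non-empty. It is \emph{$R$-precise} if they are singletons and those with an address outside $R$ are empty. As in \cite{AG}, these conditions refer only to the final judgment.

\begin{theorem}[Correctness and completeness for every region]\label{t:regions}
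Let $R$ be a region.
\begin{enumerate}
\item \emph{Correctness:} if $\Phi$ derives an $R$-shrinking judgment of $t$, then $t$ is $R$-normalizing and $2m_R(t)+s_R(t)\leq|\Phi|$. Equality holds if the judgment is $R$-precise.
\item \emph{Completeness:} every $R$-normalizing term has an $R$-precise judgment.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Take the derivation for $\tree(t)$ given by Lemma~\ref{l:approx}. The counter of a copy is the sum of the counters of its calls, and these are distinct powers of $2$. By induction on $p$, the type of a value instance of address $p$ therefore has address $p$ in the judgment.

Hence every value instance with address in $R$ has positive degree. As $R$ is prefix-closed, every body with address in $R$ has a copy. So these bodies are finitely many and none is $\bot$. If the judgment is precise, each has exactly one copy and no other body has any. The formula of Lemma~\ref{l:approx} gives both bounds.

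2. In $\tree(t)$, give degree $1$ to the values with address in $R$ and degree $0$ to the others. Give the call instances distinct powers of $2$ as counters. Lemma~\ref{l:anatomy} yields an atomic derivation. The positive multi types of its judgment are the types of the value instances, and by induction they receive exactly the addresses of those instances. So the judgment is $R$-precise.
\end{proof}

\paragraph{The Equational Theory.}
An \emph{$\eta$-expansion} replaces a value $y$ by $\lambda x.(z=yx;z)$. A finite tree is \emph{below} $T$ if it is obtained from $T$ by finitely many $\eta$-expansions, followed by the replacement of some values by $\dead$.

\begin{theorem}[The theory of counters]\label{t:counters}\leavevmode
\begin{enumerate}
\item \emph{Inclusion:} for scrutable $t$, we have $\semc t\subseteq\semc u$ if and only if every truncation of $\tree(t)$ is below $\tree(u)$.
\item \emph{Equality:} for all $t$ and $u$, we have $\semc t=\semc u$ if and only if $\tree(t)=\tree(u)$.
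\end{enumerate}
\end{theorem}

\begin{proof}
1. The judgments of $\lambda x.(z=yx;z)$ are those of $y$ in which the multi type of $y$ consists of arrows. The only judgment of $\dead$ is a judgment of every value. So a tree below $\tree(u)$ has only judgments of $u$. This proves the implication from right to left.

Conversely, let $a$ be a truncation of $\tree(t)$. Take its atomic derivation in which live abstractions have degree $1$, variables have distinct powers of $2$ as degrees, and calls have distinct powers of $2$ as counters. Its judgment $J$ has a derivation for $\tree(u)$. Each positive multi type of $J$ is empty, a single arrow, or made of atoms. So each value of $\tree(u)$ has at most one instance.

If a variable is typed with an arrow, $\eta$-expand it and type the expansion with the same arrow. This preserves $J$ and decreases the number of arrows in the value axioms. Repeat until the derivation is atomic, and then replace the values of degree $0$ by $\dead$. We obtain a full atomic derivation of $J$ for a finite tree $b$ below $\tree(u)$.

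By Lemma~\ref{l:items}, the derivations for $a$ and $b$ have the same items. The binary expansion of the counter of a copy lists its calls, so the owners also agree. Every live abstraction has exactly one copy, and hence $a=b$.

2. Equal trees have equal judgments. Conversely, assume $\semc t=\semc u$. If this set is empty, both trees are $\bot$. Otherwise fix $n$. Let $p_j$ and $q_j$ be the numbers of variables and of live abstractions among the values of depth $j$ in a tree.

By Point 1, $\tree(t)|_n$ is below $\tree(u)$. If no value of depth at most $n$ was expanded or replaced, then $\tree(t)|_n=\tree(u)|_n$. Otherwise, at the least depth $j$ where this happened, either $p_j$ decreased, or $p_j$ stayed the same and $q_j$ decreased. Then $(p_1,q_1,\dots,p_n,q_n)$ is lexicographically smaller for $t$ than for $u$. The same alternative holds with $t$ and $u$ exchanged, so the truncations are equal.
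\end{proof}

\begin{corollary}[Trees form a theory]\label{c:theory}
Tree equality is a congruence. It contains conversion, identifies all inscrutable terms, and is contained in ordinary type equivalence.
\end{corollary}

In particular, if $t$ reduces to a term with no redex under $n$ or fewer abstractions, then $\tree(t)$ has no $\bot$ at depth at most $n$. Conversely, evaluation at level $n$ produces such a term when it terminates. So normalization at level $n$ is the stratified normalization of \cite{AGK}. Likewise, $t$ is normalizing if and only if $\tree(t)$ is finite and contains no $\bot$.

\section{Normal Forms from Ordinary Multi Types}

From now on there are no counters. We recover the owners from the degrees instead. A judgment is \emph{$k$-separated} if the cardinalities of its non-empty positive multi types are pairwise distinct and of the form $k^j$ with $j\geq1$. Every finite tree other than $\bot$ has a full atomic derivation with a $k$-separated judgment, obtained by choosing a fresh power of $k$ for each degree.

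\begin{lemma}[Reconstruction]\label{l:rec}
Let $a$ and $b$ be finite trees whose bodies all have fewer than $k-1$ calls. If some $k$-separated judgment has full atomic derivations for both $a$ and $b$, then $a=b$.
\end{lemma}

\begin{proof}
Variables and $\dead$ have \emph{height} $0$. The height of a live abstraction is one more than the largest height of a value in its body. At \emph{stage} $n$, the abstractions of height greater than $n$ are \emph{unfolded}. Keep only the items of the root and of the copies of unfolded instances. Replace the handle of each other abstraction by the abstraction itself, a finite tree whose free variables are names. Call the resulting set of items $U_n$.

We show by induction that the two derivations have the same $U_n$, up to renaming. Stage $0$ is Lemma~\ref{l:items}. For large $n$, the set $U_n$ is the root body, and we get $a=b$.

Assume that the two derivations have the same $U_n=:U$. The degree $d_h$ of a handle $h$ is the number of items with head $h$. The degrees are distinct powers of $k$, all at least $k$, and each copy owns fewer than $k$ items. We use twice that a number
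\[
e_0+\sum_he_hd_h\qquad\text{with }0\leq e_0,e_h<k \tag{1}
\]
determines $e_0$ and all the $e_h$.

\emph{Low handles.} The number of items whose value is a handle has the form (1), where $e_h$ is the number of unfolded abstractions among the values in the body of $h$. So the two derivations agree on the handles with $e_h=0$. These are the handles of height $n+1$, and we call them \emph{low}.

\emph{Blocks.} An item \emph{mentions} a name if that name is its head or occurs free in its value. A binder is \emph{heavy} if at least $k$ items mention it, and \emph{light} otherwise. A binder is heavy exactly when it occurs free in an unfolded abstraction. Indeed, in that case each of the at least $k$ copies of the abstraction yields an item that mentions it, and otherwise only items with the same owner can mention it.

Join two items if one mentions the binder of the other and this binder is light. The connected components are the \emph{blocks}. Each block has a single owner. A block is \emph{closed} if its binders are light and none of its values is a handle. Two closed blocks are \emph{alike} if they differ only by a renaming of their own binders. All these notions depend on $U$ alone. The items owned by a copy of a low handle form closed blocks.

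\emph{Counting.} Fix a class $\tau$ of alike closed blocks. They all mention the same heavy binders. Say that one of them is \emph{local} if it is owned by the root or by the owner of one of these binders. A local block is owned by the innermost of these owners, or by the root if there is none. So all local blocks of $\tau$ have the same owner, and there are fewer than $k$ of them.

If a copy of $h$ owns a non-local block of $\tau$, then the heavy binders that it mentions are bound outside $h$. The corresponding block in any other copy of $h$ is then also a non-local block of $\tau$. So the size of $\tau$ has the form (1), where $e_h=e_h(\tau)$ is the number of non-local blocks of $\tau$ in one copy of $h$. Hence the two derivations agree on every $e_h(\tau)$.

\emph{Folding.} If $h$ is low, no block in its copies is local. Its body therefore consists of $e_h(\tau)$ blocks of each class $\tau$, and $h$ stands for the same abstraction in both derivations. The set $U_{n+1}$ is obtained from $U$ by replacing each low handle with that abstraction and deleting the blocks owned by its copies.

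Both derivations delete $\sum_{h\text{ low}}e_h(\tau)d_h$ blocks of class $\tau$, though perhaps not the same ones. No item outside a closed block mentions its binders. So permuting alike closed blocks is an automorphism of $U$ that fixes all handles, heavy binders and free variables. The two resulting sets $U_{n+1}$ are thus equal up to renaming.
\end{proof}

\begin{theorem}[Normal forms]\label{t:normal}
Let $t$ be normalizing and $u$ arbitrary. Then $\sem t=\sem u$ if and only if $\tree(t)=\tree(u)$, if and only if $t$ and $u$ are convertible.
\end{theorem}

\begin{proof}
Convertible terms have equal trees, and equal trees have equal judgments. A term whose tree is finite and has no $\bot$ converts to that tree. So it suffices to show that $\sem t=\sem u$ implies $\tree(t)=\tree(u)$.

Call a judgment \emph{strict} if none of its positive multi types is empty. A full atomic derivation for $\tree(t)$ has a strict judgment. In a derivation of this judgment for $\tree(u)$, every value instance has positive degree, so every body has a copy. Thus $\tree(u)$ is also finite and has no $\bot$.

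Choose $k$ large enough for both trees. Among the strict $k$-separated judgments in $\sem t=\sem u$, take one with the fewest arrows. Every derivation of it for either tree is full. It is also atomic. Otherwise, keeping the degrees and giving type $X$ to all value axioms would yield, by Lemma~\ref{l:anatomy}, a strict $k$-separated judgment with fewer arrows. Now apply Lemma~\ref{l:rec}.
\end{proof}

\paragraph{Solving Normal Forms.}
The \emph{skeleton} $\sk(t)$ is obtained from $\tree(t)$ by replacing with $\dead$ every abstraction that is the argument of a call. If $t$ is solvable, $\sk(t)$ is its flattened solving normal form with the non-head abstractions erased. The main theorem of \cite{AG} detects that this object exists and measures its size. The next theorem recovers the object itself, and it needs no hypothesis on the terms.

\begin{theorem}[Skeletons]\label{t:skeleton}
If $\sem t=\sem u$, then $\sk(t)=\sk(u)$.
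\end{theorem}

\begin{proof}
We may assume that both terms are scrutable. Let $V_j$ denote the value of address $\rr^j$. In a judgment, the right-hand type has \emph{rank} $1$, and the targets of the arrows in a multi type of rank $j$ have rank $j+1$.

Let $n\geq1$, and suppose that $V_1,\dots,V_{n-1}$ are live abstractions in both trees. Let $a$ and $b$ be the two skeletons, with $V_n$ replaced by $\dead$ if it is an abstraction. We claim that $a=b$.

Choose $k$ large enough for $a$ and $b$. Consider the $k$-separated judgments of $\sem t=\sem u$ in which the multi types of rank less than $n$ are non-empty and made of arrows, while all other positive multi types are made of atoms or empty. A derivation of such a judgment for $\tree(t)$ is an atomic derivation for $a$, and likewise for $\tree(u)$ and $b$. Such judgments exist, since $a$ has a full atomic derivation with a $k$-separated judgment.

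Take one, and restrict attention to those with the same total number $N$ of arrows in the multi types of rank less than $n$. Their derivations have $N+1$ copies, so the number of non-empty positive multi types is bounded. Choose a judgment that maximizes this number. Its derivations for $a$ and $b$ are full. Otherwise some variable instance would have degree $0$, and giving it a fresh power of $k$ would contradict maximality. By Lemma~\ref{l:rec}, $a=b$.

In particular, $V_n$ is a variable in both trees or in neither. If it is in neither, then $V_n$ is live exactly when some judgment has an arrow in a multi type of rank $n$. So either the skeletons are $a$ and $b$, or the hypothesis holds for $n+1$. By induction, all truncations of the two skeletons agree.
\end{proof}

\section{The Limits of Ordinary Multi Types}

\subsection{Stratified Normalization}

\begin{theorem}[Intermediate levels are invisible]\label{t:strata}
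For every $0<n<\omega$ there are type equivalent terms of which one normalizes at level $n$ and the other does not. The tree of the first contains no $\bot$.
\end{theorem}

\begin{proof}
Let $y$ and $w$ be free variables. We extend the notation $s;s';w$ to arbitrary terms $s$ and $s'$, and put
\begin{align*}
D&:=\lambda x.\lambda z.\bigl(y(xx);y(xx);w\bigr),& t&:=y(DD);y(DD);w,\\
E&:=\lambda x.\lambda z.\bigl(y(xx);y\dead;w\bigr),& u&:=y(EE);y\dead;w .
\end{align*}
The trees satisfy $\tree(t)=yV;yV;w$ with $V=\lambda z.\tree(t)$, and $\tree(u)=yW;y\dead;w$ with $W=\lambda z.\tree(u)$.

In a judgment of either tree, the type of $y$ is a multiset of arrows
\[
[\zero\multimap M_1,\dots,\zero\multimap M_d]\multimap\zero .
\]
Each copy makes two calls, so the number of these arrows is $2+2\sum d$. The type of $w$ is the sum of the right-hand type and all the $M_j$.

Conversely, every judgment of this form is derivable for both trees. List the arrows with $d>0$ in any order. Use the first for the first call of the root. Use each subsequent one for the first call of a copy created by its predecessor. Give degree $0$ to all other arguments. The number of remaining calls equals the number of arrows with $d=0$, by the counting condition. Hence $\sem t=\sem u$.

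The tree $\tree(t)$ has no $\bot$, whereas $\tree(u)$ has one at depth $1$. For level $n$, prefix both terms with $n-1$ abstractions.
\end{proof}

This refutes $(\ast)$. It also shows that type equivalence is not a normal form bisimulation: it relates $t$ and $u$, but it relates the argument $\dead$ of $u$ to neither argument of $t$.

\subsection{Undecidability}

For a list of calls $L$, the \emph{thunk} $\thunk L$ is $\lambda x.(L;\dead)$ with $x$ fresh. Each copy of a thunk has type $\zero\multimap\zero$, so the type of a thunk carries only its degree. If $s$ is the only free variable of $L$, a \emph{load} of $L$ is a multi type that $s$ receives in some derivation for $L;\dead$.

\begin{lemma}[Diophantine loads]\label{l:dio}
From a polynomial equation with integer coefficients one can compute two lists of calls $C$ and $C'$, with only $s$ free, such that:
\begin{enumerate}
\item \emph{No solution:} if the equation has no solution in $\mathbb N$, then every load of $C$ is a load of $C'$.
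\item \emph{Solution:} otherwise, some linear type $A$ belongs to a load of $C$, belongs at most once to every load of $C$, and belongs to no load of $C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By introducing new unknowns and using $2\alpha\alpha'=(\alpha+\alpha')^2-\alpha^2-\alpha'^2$, we reduce the equation to a system of inequalities $\ell<0$. Here each $\ell$ is an integer affine form in unknowns $\alpha_1,\dots,\alpha_n\in\mathbb N$ and in $\beta_j=\alpha_j(\alpha_j+1)$. Add the forms $\delta_j-\alpha_j-1$ and $\alpha_j-\delta_j-1$, and write the resulting forms as
\[
\ell_i=e_i+\sum_j(a_{ij}\alpha_j+b_{ij}\beta_j+d_{ij}\delta_j)\qquad(1\leq i\leq r).
\]
Put $\ell_0:=0$. Let $c$ bound the sum of the absolute values of the coefficients of each form.

A \emph{configuration} consists of numbers $\alpha_j$ and multisets $D_j$ of $\alpha_j+1$ natural numbers. In a configuration, $\beta_j$ denotes the sum of $D_j$. It is \emph{rejected} if $\ell_1,\dots,\ell_r$ are all negative for every choice of $\delta_j\in D_j$. The added forms force every element of $D_j$ to equal $\alpha_j$. So a rejected configuration exists if and only if the equation has a solution.

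\emph{Labelled calls.} A \emph{call with label $l$} and argument $V$ is the flattening of $g\,\dead\cdots\dead\,V$, with $l$ occurrences of $\dead$ and an unused result. When $V$ is a thunk or $\dead$, the arrow that this call gives to $g$ records exactly $l$ and the degree of $V$. Fix distinct labels $F_j$, $H_j$ and $G_1,\dots,G_r$.

For $0\leq i\leq r$ and $|e|\leq c$, let $Z_i(e)$ consist of $2c$ calls with label $G_{i'}$ for each $1\leq i'\leq r$. Of these, $c+e$ have the empty thunk as argument if $i'=i$, and $c$ do if $i'\neq i$. The others have argument $\dead$. Put
\[
L_i:=Z_i(e_i);\ \Bigl(F_j\thunk{Z_i(a_{ij});\,H_j\thunk{Z_i(b_{ij})}};\ \ H_j\thunk{Z_i(b_{ij}+d_{ij})}\Bigr)_{1\leq j\leq n}.
\]

A type for $g$ in $L_i$ records a configuration: $\alpha_j$ is the degree of the $F_j$-call, and $D_j$ is the multiset of degrees of the $H_j$-calls. For each $i'$, it also records the degrees of $2cW$ calls with label $G_{i'}$, where $W=1+\sum_j(\alpha_j+\beta_j)$.

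Let $\delta_j\in D_j$ be the degree given to the outer $H_j$-call. Then the number of $G_{i'}$-calls whose argument may have positive degree is $cW$ for $i'\neq i$, and $cW+\ell_i$ for $i'=i$. So these data are realized by $L_i$ if and only if, for some choice of the $\delta_j$, the numbers of positive degrees are within these bounds.

Consider a type for $g$ in $L_0$. If its configuration is not rejected, it is a type for $g$ in some $L_i$ with $i\geq1$. On the other hand, a rejected configuration, with exactly $cW$ positive degrees for each $G_{i'}$, gives a type $M$ for $g$ in $L_0$ and in no other $L_i$.

\emph{Union.} Let $L_*$ be $L_0$ with all its arguments replaced by $\dead$. It gives $g$ a single type, which $g$ also has in every $L_i$. Let $C$ consist of the segment $g=s\,\dead;L_0$, followed by $r-1$ segments $g=s\,\dead;L_*$. Let $C'$ consist of the segments $g=s\,\dead;L_i$ for $1\leq i\leq r$. Each segment binds its own $g$.

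The loads are the multisets $[\zero\multimap M_1,\dots,\zero\multimap M_r]$, where $M_i$ is a type for $g$ in the $i$-th segment. This gives Point 1, and Point 2 with $A=\zero\multimap M$.
\end{proof}

This already shows that inclusion of judgments is undecidable. Equality is harder, because both inclusions must hold when there is no solution.

\begin{theorem}[Undecidability]\label{t:undec}
It is undecidable whether two finite trees have the same ordinary judgments. In particular, there are distinct finite trees that are type equivalent.
\end{theorem}

\begin{proof}
Take $C$ and $C'$ from Lemma~\ref{l:dio}. We build finite trees $t$ and $u$ that are type equivalent if and only if the equation has no solution. The second claim then follows, since equality of finite trees is decidable.

\emph{Construction.} Let $x$ and $y$ be further free variables. A \emph{unit} is a list that binds two fresh variables by $z=x\dead;\,z'=x\dead$ and then makes calls on $y$. The \emph{patterns} $20$, $11$ and $02$ stand for the lists $(z\dead;z\dead)$, $(z\dead;z'\dead)$ and $(z'\dead;z'\dead)$. For a pattern $\pi$, the \emph{boxes} of the unit are
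\[
\bx_\pi(L):=\thunk{\pi;L;\mathit{pad};C},\qquad \bx'_\pi(L):=\thunk{\pi;L;\mathit{pad};C'} .
\]
Here $\mathit{pad}$ consists of calls $x\dead$ and $y\dead$, chosen so that the body has exactly $4$ calls on $x$ and $12$ on $y$. We omit $L$ when it is empty. Let $B$ consist of three calls $y\,\bx'_\pi$ for each of the three patterns. Define the units
\begin{align*}
P&:=z=x\dead;\ z'=x\dead;\ y\,\bx_{11}(y\,\bx_{11};\,y\,\bx_{11};\,y\,\bx_{11}),\\
Q&:=z=x\dead;\ z'=x\dead;\ y\,\bx_{11}(y\,\bx_{20};\,y\,\bx_{11};\,y\,\bx_{02}),\\
U(K)&:=z=x\dead;\ z'=x\dead;\ y\,\bx'_{20}(B;K);\ y\,\bx'_{11}(B;K);\ y\,\bx'_{02}(B;K).
\end{align*}
Let $\rho:=10^{12}$. The tree $t$ consists of $\rho$ repetitions of $U^8(Q;Q)$ and returns $\dead$. The tree $u$ is the same with $U^8(P;Q)$. The $U$-units thus lie on eight \emph{layers}, with layer $1$ at the root.

\emph{Groups.} In a derivation, the \emph{group} of a unit instance is the multiset of its box instances of positive degree. Each box is recorded with its pattern, its degree, and the loads of its copies. The arguments of the unit's own calls on $y$ are its \emph{top} boxes, and the other boxes are \emph{lower}. A non-empty group is as follows.
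\begin{itemize}
\item For $P$: one top box of degree $m$ and at most $3m$ lower boxes, all of pattern $11$.
\item For $Q$: one top box of pattern $11$ and degree $m$, and at most $m$ lower boxes of each pattern.
\item For $U(K)$: at most one top box of each pattern, of total degree $m$, and at most $3m$ lower boxes of each pattern. Such a group opens $m$ copies of $K$.
\end{itemize}
The loads are those of $C$ in the first two cases and those of $C'$ in the third. A derivation amounts to choosing a possibly empty group for each unit instance, from the root downwards.

The \emph{use counts} of a group are the numbers of call instances on $z$ and on $z'$. The type of $y$ records the degrees, the type of $x$ records the use counts, and the type of $s$ is the sum of the loads. By the padding, the total degree of the boxes fixes the numbers of call instances on $x$ and on $y$. So the judgment depends only on the multiset of positive degrees, the multiset of positive use counts, and the sum of the loads.

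\medskip\noindent\emph{If there is a solution, then $\sem t\neq\sem u$.} In $t$, follow one chain of eight top boxes of degree $1$, which opens one copy of $Q;Q$. Give its two units top degrees $3$ and $4$. Give each of them one lower box of pattern $20$, of degree $1$ and $2$ respectively. Their use counts are $(5,3)$ and $(8,4)$. Give the ten copies of these four boxes a load that contains $A$, and give degree $0$ to all other boxes. The total degree is $18$.

A derivation of the same judgment for $u$ needs at least ten copies of unprimed boxes, to account for $A$. So it has at most eight copies of primed boxes, and it needs one on each layer to reach $P;Q$. There is thus exactly one copy of $P;Q$, and the use counts of the $U$-units are at most $2$. The counts $3,4,5,8$ must then be those of $P$ and $Q$. But the two use counts of $P$ are always equal, which is a contradiction.

\medskip\noindent\emph{If there is no solution, then $\sem t=\sem u$.} Let $\max(G)$ be the largest degree in a group $G$. We use three operations, none of which changes the degrees, the loads or the multiset of use counts.

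(a) \emph{Every non-empty group $G$ can be placed in a $U$-unit so as to open at least $\max(G)$ copies.} Put the largest box of each pattern on top. The total top degree does not decrease, and the number of lower boxes of each pattern does not increase. The loads are admissible by Lemma~\ref{l:dio}.

(b) \emph{Every $P$-group can be turned into a $Q$-group.} Put its largest box, of degree $m$, on top. There are at most $3m$ lower boxes, with degrees between $1$ and $m$. While more than $m$ of them have pattern $11$, two of these have the same degree. Change their patterns to $20$ and $02$. This happens at most $m$ times.

(c) \emph{Two $Q$-groups with the same signature can be turned into two $P$-groups.} The \emph{signature} is $(m,\sigma_{20},\sigma_{11},\sigma_{02})$, where $m$ is the top degree and $\sigma_\pi$ is the total degree of the lower boxes of pattern $\pi$. Both groups have use counts $m+\sigma_{11}+2\sigma_{20}$ and $m+\sigma_{11}+2\sigma_{02}$. Each group keeps its top box and its boxes of pattern $11$. The first takes all boxes of pattern $20$ from both groups, and the second takes all those of pattern $02$. Then change every pattern to $11$.

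Operation (b) gives $\sem u\subseteq\sem t$. For the converse, take a derivation for $t$ with $N$ copies of $Q;Q$.

If at least $N$ instances of $U$-units are empty, use (a) to move into them the groups of the first $Q$ of each copy. Leave the newly opened units empty. All first $Q$s are now empty, so we have a derivation for $u$.

Otherwise, fewer than $N$ instances of $U$-units are empty. Each non-empty one opens at least one copy. So each layer has fewer than $2N$ instances. In particular $\rho<2N$, and there are fewer than $18N$ groups in all. Let $k$ be the largest integer with $2(k+1)^7\leq N$. Then $k\geq36$ and $N<2(k+2)^7$. Call a group $G$ \emph{large} if $\max(G)>k$. The $Q$-groups that are not large have at most $(k+1)(k^2+1)^3\leq N/2$ different signatures. There are two cases.
\begin{itemize}
\item \emph{At most $N/2$ of the $2N$ $Q$-groups are large.} Then at least $N$ of the others can be paired off by signature, and (c) turns them into $P$-groups. Put $N$ of these into the $P$-units of $u$. Put the remaining $N$ groups into its $Q$-units, using (b) where needed.

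\item \emph{More than $N/2$ of them are large.} Build a derivation for $u$ from scratch. By (a), fill layers $1$ to $7$ in order with large groups, for as long as they last. Each opens at least $k+1$ instances of $U$-units. If the large groups run out, they have opened more than $(k+1)N/2>18N$ instances. If they do not, layer $8$ has at least $\rho(k+1)^7\geq36(k+2)^7>18N$ instances. Either way, there are enough free instances of $U$-units to place all remaining groups by (a). Leave every other unit empty.
\end{itemize}
In all cases we obtain a derivation for $u$ with the same judgment.
\end{proof}

\section{Conclusions}

Ehrhard's multi types determine the skeleton of every term and the normal form of every normalizing term. They miss every intermediate level of normalization, and their theory is undecidable on finite trees. One counter per arrow is enough to characterize and measure evaluation in every region, and to make the theory coincide with tree equality.

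Two questions remain open. We have not classified all the regions that ordinary multi types characterize. We have also not described the theory of counters without the atom $X$. There we expect tree equality up to infinite $\eta$-expansion.

\end{document}
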